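\documentclass[reqno,11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\bsN}{\boldsymbol{N}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Pixelations of planar semialgebraic sets and flat convergence of normal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
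\keywords{semialgebraic sets, pixelations, normal cycle, flat norm}
\subjclass[2020]{53C65, 58A25, 14P10}

\begin{abstract}
Nicolaescu and Rowekamp reconstruct a generic compact semialgebraic set $S\subset\bR^2$ from its pixelations by piecewise linear sets whose normal cycles converge to that of $S$. We give a short direct proof of this convergence. It rests on an explicit homotopy whose area involves the total curvature of the limit only. No mass bound for the approximating cycles is needed, and one hypothesis of the original theorem can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is a reconstruction theorem of Nicolaescu and Rowekamp \cite{NR}, which grew out of Rowekamp's work \cite{Row} on piecewise linear ($PL$) sets. We first recall its setting.

A square grid of mesh $\ve$ divides the plane into \emph{pixels}. Those that meet a compact set $S$ form its \emph{pixelation} $P_\ve(S)$. This set generally has the wrong perimeter and curvature, and it can have holes that $S$ lacks. The algorithm of \cite{NR} repairs these defects. It locates the columns where the number of stacks of pixels changes, and it replaces the pixels near them by thin rectangles. Elsewhere it interpolates linearly between columns about $\si(\ve)$ pixels apart. The output is a $PL$ set $S_\ve$.

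\medskip
\noindent{\bf The Main Problem.} For a generic compact semialgebraic set $S$, show that the normal cycle of $S_\ve$ converges to that of $S$, weakly and in the flat norm.
\medskip

This is \cite[Thm.~4.5]{NR}. The proof given there verifies the hypotheses of Fu's approximation theorem \cite{Fu1}. It bounds the total curvature of $S_\ve$, using the assumption $\ve\si(\ve)^2\to\infty$. It then shows, by a long case analysis, that $\chi(S_\ve\cap H)\to\chi(S\cap H)$ for almost every half-plane $H$. We replace Fu's theorem and both of these steps by two elementary principles.

\medskip
\noindent{\bf Principle 1.} \emph{The normal cycle of the region between two graphs is continuous in the two functions, for the $W^{1,1}$ norm.} Starting from the normal cycle of the limit, move the points while keeping the normals fixed. Then turn the normals while keeping the points fixed. In this order, the area swept out does not involve the curvature of the approximating region.

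\medskip
\noindent{\bf Principle 2.} \emph{The indicator function of $S_\ve$ is a signed sum of indicator functions of such regions and of rectangles, and this sum converges term by term to a decomposition of $S$.} Additivity of the normal cycle then finishes the proof.
\medskip

The result is Theorem \ref{th: main}. It holds without the assumption $\ve\si(\ve)^2\to\infty$, and its proof uses no lemma from \cite{NR} or \cite{Row}. We quote only standard properties of semialgebraic functions and of normal cycles.

One point in the algorithm needs care. The implementation in \cite[App.~B]{NR} samples components lying above one another in the same columns, while the wording of \cite[Alg.~4.3]{NR} also permits different columns. In the second case the interpolating polygons can cross (Example \ref{ex: cross}), a possibility that the proof in \cite{NR} tacitly excludes. We treat all choices of columns. Convergence always holds for common columns, and in general it holds exactly when the polygons are eventually disjoint.

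Section \ref{s: 1} fixes the terminology. Principle 1 is proved in Section \ref{s: 2}. Section \ref{s: 3} compares the components of $S$ with those of its pixelations. Section \ref{s: 4} states the algorithm and proves the theorem by means of Principle 2. Appendix \ref{s: a} records the background facts.

\smallskip
\noindent{\bf Remark.} The splitting into noise and regular parts, and the use of additivity, come from \cite{Row,NR}. Section \ref{s: 3} gives shorter proofs of the separation results of \cite[\S 3]{NR} that we need, and Lemma \ref{lem: interp} is a variant of the Sobolev convergence proved for $C^2$ functions in \cite[\S 2]{Row}. Estimating the flat distance between normal cycles by a homotopy is the method of Cohen-Steiner and Morvan \cite{CSM}. Their limit is smooth, and their bound contains the mass of the approximating cycle. Our intermediate loop pairs the points of one curve with the normals of another, like the corrected normal currents of Lachaud, Romon and Thibert \cite{LRT}.

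Recently Cohen-Steiner and Commaret \cite{CSC} proved that the normal cycles of smooth domains converge under $C^0$-type hypotheses, provided their masses are bounded. This suggests another way around the half-plane analysis of \cite{NR}. That route would keep the mass bound, and it relies on persistent homology and on compactness for currents. We need none of these.

\section{Basic facts}
\label{s: 1}

For $A\subset\bR^2$ and $I\subset\bR$ we write $A|_I:=A\cap(I\times\bR)$ and $A|_x:=A|_{\{x\}}$. Limits are taken as $\ve\searrow0$, and limits of compact sets refer to the Hausdorff metric. A \emph{rectangle} is a product of two compact intervals, either of which may be a point.

\begin{definition}
(a) An \emph{$\ve$-pixel} is a square $[k\ve,(k+1)\ve]\times[l\ve,(l+1)\ve]$ with $k,l\in\bZ$. We write $P_\ve(A)$ for the union of the $\ve$-pixels that meet $A$.

\noindent(b) A \emph{column} is a strip $[k\ve,(k+1)\ve]\times\bR$, and its \emph{center} is the number $(k+\frac12)\ve$. If $x$ is a center, the components of $P_\ve(A)|_x$ are the \emph{stacks} over $x$.

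\noindent(c) A \emph{grid interval} is a compact interval $I$, possibly a point, whose endpoints are centers. We set $\hat I:=I+[-\frac\ve2,\frac\ve2]$.
\end{definition}

\begin{lemma}\label{lem: conn}
Let $I$ be a grid interval. The set $P_\ve(A)|_I$ depends only on $A|_{\hat I}$, and it is connected if $A|_{\hat I}$ is connected.
\end{lemma}

\begin{proof}
Only pixels centered over $I$ meet $I\times\bR$, and they tile $\hat I\times\bR$. Those that meet $A$ cover $A|_{\hat I}$ and each of them meets it, so their union is connected if $A|_{\hat I}$ is. The horizontal retraction $\hat I\times\bR\to I\times\bR$ maps this union onto $P_\ve(A)|_I$.
\end{proof}

\begin{definition}
An \emph{elementary set} over $[a,b]$, $a<b$, is a set
\[
S(\beta,\tau):=\bigl\{(x,y);\ a\le x\le b,\ \beta(x)\le y\le\tau(x)\bigr\},
\]
where the \emph{bottom} $\beta$ and the \emph{top} $\tau\geq\beta$ are continuous and semialgebraic.
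\end{definition}

A compact semialgebraic set $S$ is \emph{generic} if it has a stratification into vertices, analytic arcs and open faces for which $(x,y)\mapsto x$ is a stratified Morse function \cite[\S 1]{NR}. The critical points of this function are the vertices and the points where an arc has a vertical tangent. They are required to be nondegenerate and to have distinct abscissas.

Call $q\in S$ \emph{ordinary} if, near $q$, the set $S$ coincides with the plane, with the graph of a continuous function of $x$, or with the closed region above or below such a graph. Noncritical points are ordinary, so a generic set has the following property. It is the only consequence of genericity that we use.

\begin{itemize}
\item[($\mathbf G$)] On each vertical line, at most one point of $S$ fails to be ordinary.
\end{itemize}

The \emph{normal cycle} $\bsN^X$ of a compact semialgebraic set $X\subset\bR^2$ is a $1$-cycle in $\bR^2\times S^1$, where $S^1=\bR/2\pi\bZ$ has coordinate $\theta$. It satisfies $\bsN^X(d\theta)=2\pi\chi(X)$ and has two further standard properties; see Appendix \ref{s: a}.

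\begin{itemize}
\item[($\mathbf N_1$)] If $\sum_ik_i\one_{X_i}=0$ with $k_i\in\bZ$, then $\sum_ik_i\bsN^{X_i}=0$.
\item[($\mathbf N_2$)] If $X$ is homeomorphic to a closed disk, then $\bsN^X$ is integration along the following loop $(\gamma,\theta)$. The point $\gamma$ runs counterclockwise around $\pa X$, and $\theta$ is the angle of the outer normal. At a corner of interior angle $\alpha\in[0,2\pi]$ the point waits while $\theta$ changes monotonically by $\pi-\alpha$.
\end{itemize}

The \emph{flat norm} $\bF(T)$ of a $1$-current $T$ is the infimum of $\bM(A)+\bM(B)$ over all decompositions $T=A+\pa B$ with $A,B$ rectifiable, where $\bM$ denotes mass. Since $|T(\omega)|\le\bF(T)\max(\|\omega\|_\infty,\|d\omega\|_\infty)$, flat convergence implies weak convergence. Below, convergence of currents means flat convergence.

\section{Approximations of elementary sets}
\label{s: 2}

We begin with the estimate behind Principle 1. Note that $\dot\theta_1$ does not appear in it.

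\begin{lemma}\label{lem: homotopy}
For $i=0,1$ let $(\gamma_i,\theta_i):[0,1]\to\bR^2\times\bR$ be Lipschitz, with $\gamma_i(1)=\gamma_i(0)$ and $\theta_i(1)=\theta_i(0)+2\pi$. The corresponding cycles $T_i$ in $\bR^2\times S^1$ satisfy
\begin{equation}\label{eq: key}
\bF(T_1-T_0)\le\|\gamma_1-\gamma_0\|_\infty\int_0^1\bigl(|\dot\gamma_0|+|\dot\gamma_1|+|\dot\theta_0|\bigr)dt+\int_0^1|\theta_1-\theta_0|\,|\dot\gamma_1|\,dt.
\end{equation}
\end{lemma}

\begin{proof}
For $s,t\in[0,1]$ set
\[
G:=\bigl((1-s)\gamma_0(t)+s\gamma_1(t),\,\theta_0(t)\bigr),\qquad
H:=\bigl(\gamma_1(t),\,(1-s)\theta_0(t)+s\theta_1(t)\bigr).
\]
These are homotopies of closed loops in $\bR^2\times S^1$, from $(\gamma_0,\theta_0)$ to $(\gamma_1,\theta_0)$ and from there to $(\gamma_1,\theta_1)$. By Stokes' formula, $T_1-T_0$ bounds a current whose mass is at most the sum of their areas. Their Jacobians satisfy
\[
|\pa_sG\wedge\pa_tG|\le|\gamma_1-\gamma_0|\bigl(|\dot\gamma_0|+|\dot\gamma_1|+|\dot\theta_0|\bigr),\qquad
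|\pa_sH\wedge\pa_tH|=|\theta_1-\theta_0|\,|\dot\gamma_1|.
\]
The equality holds because $\pa_sH$ points along the $\theta$-axis.
\end{proof}

A continuous semialgebraic function $f$ on $[a,b]$ is piecewise $C^1$ and piecewise monotone, hence absolutely continuous. We set $\|f\|_{1,1}:=\|f\|_\infty+\int_a^b|f'|$.

\begin{proposition}\label{prop: cont}
{\rm(a)} If rectangles $R_\ve$ converge to a rectangle $R$, then $\bsN^{R_\ve}\to\bsN^R$.

\noindent{\rm(b)} Let $S(\beta_\ve,\tau_\ve)$ and $S(\beta,\tau)$ be elementary sets over the same interval $[a,b]$. If $\|\beta_\ve-\beta\|_{1,1}+\|\tau_\ve-\tau\|_{1,1}\to0$, then $\bsN^{S(\beta_\ve,\tau_\ve)}\to\bsN^{S(\beta,\tau)}$.
\end{proposition}

\begin{proof}
For $u\le w$ we have
\[
\one_{[u,w]}=\one_{[u-1,w]}+\one_{[u,w+1]}-\one_{[u-1,w+1]}.
\]
Apply this identity in the variable $y$, and in case (a) also in the variable $x$. By ($\mathbf N_1$) we may then assume that the rectangles have sides of length at least $1$, and that each top exceeds its bottom by at least $1$. All the sets are now disks, so ($\mathbf N_2$) applies. We use \eqref{eq: key} with the index $0$ for the limit and the index $1$ for the approximating set.

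(a) Run through corresponding sides at constant speed, and turn at corresponding corners simultaneously. Then $\theta_1=\theta_0$ and $\|\gamma_1-\gamma_0\|_\infty\to0$. The perimeters are bounded and $\int|\dot\theta_0|=2\pi$, so \eqref{eq: key} gives the claim.

(b) Start in the middle of the left side of $S(\beta,\tau)$. Along the left side, the bottom, the right side, the top and the left side again, the normal angle equals
\[
-\pi,\qquad\arctan\beta'-\tfrac\pi2,\qquad0,\qquad\arctan\tau'+\tfrac\pi2,\qquad\pi.
\]
Its jumps are the angles $\pi-\alpha$ prescribed by ($\mathbf N_2$), also at cusps. The same formulas apply to $S(\beta_\ve,\tau_\ve)$. Traverse the two boundaries together, keeping the abscissas equal and running through the vertical sides at constant speed. Whenever either point reaches a corner, both wait while the angles change. The path $(\gamma_0,\theta_0,\gamma_1,\theta_1)$ in $\bR^6$ has continuous, piecewise monotone coordinates, so it is Lipschitz when parametrized proportionally to arclength.

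We have $\|\gamma_1-\gamma_0\|_\infty\to0$, and the perimeters are bounded because the $W^{1,1}$ norms are. The integral $\int|\dot\theta_0|$ does not depend on $\ve$, and it is finite because $\beta'$ and $\tau'$ are piecewise monotone. Hence the first term in \eqref{eq: key} tends to $0$.

The integrand of the second term vanishes on the vertical sides, where $\theta_1=\theta_0$, and during the waits, where $\dot\gamma_1=0$. On the top and bottom we use the inequality
\begin{equation}\label{eq: angle}
|\arctan u-\arctan w|\sqrt{1+u^2}\le\pi|u-w|,\qquad u,w\in\bR.
\end{equation}
To see it, let $\phi<\pi$ be the angle between $(1,u)$ and $(1,w)$. The distance from $(1,u)$ to the ray through $(1,w)$ is at most $|u-w|$. It equals $\sqrt{1+u^2}\,\sin\min(\phi,\frac\pi2)$, which is at least $\sqrt{1+u^2}\,\phi/\pi$.

By \eqref{eq: angle}, the top contributes
\[
\int_a^b|\arctan\tau_\ve'-\arctan\tau'|\sqrt{1+(\tau_\ve')^2}\,dx\le\pi\int_a^b|\tau_\ve'-\tau'|\,dx\to0.
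\]
The bottom is treated in the same way.
\end{proof}

\begin{definition}
A \emph{spread} is a positive integer $\si=\si(\ve)$ with $\si\to\infty$ and $\ve\si\to0$. A \emph{sample} of a grid interval $I$ is a sequence of centers $x_0<\dots<x_n$ with $I=[x_0,x_n]$ and $\frac12\ve\si\le x_k-x_{k-1}\le\ve\si$ for all $k$.
\end{definition}

\begin{lemma}\label{lem: interp}
Let $f:[a,b]\to\bR$ be continuous and semialgebraic, and let $I_\ve\to[a,b]$ be grid intervals with $\hat I_\ve\subset[a,b]$. For each $\ve$ choose a sample $(x_k)$ of $I_\ve$ and points $(x_k,y_k)$ that are centers of pixels meeting the graph of $f$. Let $f_\ve$ interpolate these points linearly, and extend it by constants to $[a,b]$. Then $\|f_\ve-f\|_{1,1}\to0$.
\end{lemma}

\begin{proof}
Define $g_\ve$ like $f_\ve$, with $f(x_k)$ in place of $y_k$. Then $g_\ve'=A_\ve f'$, where $A_\ve$ replaces a function by its mean on each $[x_{k-1},x_k]$ and by $0$ outside $I_\ve$. The operators $A_\ve$ have norm at most $1$ on $L^1[a,b]$, and $A_\ve u\to u$ in $L^1$ for continuous $u$. By density, $g_\ve'\to f'$ in $L^1$.

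Set $E_k:=[x_k-\frac\ve2,x_k+\frac\ve2]$. Somewhere on $E_k$ the function $f$ is within $\frac\ve2$ of $y_k$, so $|y_k-f(x_k)|\le\int_{E_k}(1+|f'|)$. The union $E$ of the $E_k$ has measure $(n+1)\ve\le\ve+2(b-a)/\si\to0$. Therefore
\[
\int_a^b|f_\ve'-g_\ve'|\le2\sum_{k=0}^n|y_k-f(x_k)|\le2\int_E\bigl(1+|f'|\bigr)\to0.
\]
Thus $f_\ve'\to f'$ in $L^1$. Since $f_\ve(a)=y_0\to f(a)$, also $f_\ve\to f$ uniformly.
\end{proof}

\section{Separation results}
\label{s: 3}

From now on $S$ is a nonempty generic compact semialgebraic set.

\begin{definition}
Let $\bn(x)$ be the number of components of $S|_x$, and let $\eJ=\{c_0<\dots<c_m\}$ be the set of discontinuities of $\bn$. For a center $x$, let $\bn_\ve(x)$ be the number of stacks of $P_\ve(S)$ over $x$. We call $x$ a \emph{jump} if $\bn_\ve(x-\ve)\ne\bn_\ve(x)$.
\end{definition}

Since $S$ is bounded, $\bn$ vanishes outside $[c_0,c_m]$. On $(c_{i-1},c_i)$ it has a constant value $r$, and the fibers of $S$ consist of intervals $[\beta_j(x),\tau_j(x)]$ with
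\[
\beta_1\le\tau_1<\beta_2\le\tau_2<\dots<\beta_r\le\tau_r.
\]

\begin{lemma}\label{lem: bands}
The functions $\beta_j,\tau_j$ are continuous and extend continuously to $[c_{i-1},c_i]$.
\end{lemma}

\begin{proof}
They are bounded and semialgebraic, so all their one-sided limits exist. Fix $c\in(c_{i-1},c_i)$ and set $K_j:=\{c\}\times[\beta_j(c^-),\tau_j(c^-)]$. As $S$ is closed, $K_j\subset S|_c$. Near an ordinary point $q\in S|_c$, the fiber $S|_x$ is a single interval whose distance from $q$ tends to $0$ as $x\to c$. Hence $q$ lies in exactly one $K_j$.

If the $K_j$ missed a point of $S|_c$, then by ($\mathbf G$) all the other points of $S|_c$ would be ordinary. The fiber would be the disjoint union of the $K_j$ and that point, contradicting $\bn(c)=r$. So the $r$ intervals $K_j$ cover $S|_c$ and must be its $r$ components, in increasing order. This proves continuity from the left, and the argument on the right is the same.
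\end{proof}

We call the elementary sets $S(\beta_j,\tau_j)\subset S$ the \emph{bands} over $[c_{i-1},c_i]$. The components of the fibers $S|_c$, $c\in\eJ$, are the \emph{joints}. Each joint is a vertical segment or a point. The next two lemmas describe the pixelation near $\eJ$ and away from $\eJ$.

\begin{lemma}\label{lem: near}
Let $c\in\eJ$, and let $I_\ve\to\{c\}$ be grid intervals with $c\in\hat I_\ve$. For small $\ve$, the set $P_\ve(S)|_{I_\ve}$ has exactly one component for each joint $K$ over $c$, and this component converges to $K$.
\end{lemma}

\begin{proof}
If a band $B$ has an end over $c$, then $B|_c$ is connected and so lies in one joint. Let $A_{K,\ve}$ be the union of $K$ and the sets $B|_{\hat I_\ve}$ for which $B|_c$ is an end contained in $K$. For small $\ve$, the union of the $A_{K,\ve}$ is $S|_{\hat I_\ve}$. Each $A_{K,\ve}$ is connected, and it converges to $K$ by Lemma \ref{lem: bands}. Hence the compact sets $P_\ve(A_{K,\ve})|_{I_\ve}$ are connected by Lemma \ref{lem: conn}, and they converge to the distinct joints. For small $\ve$ they are therefore disjoint.
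\end{proof}

\begin{definition}
A number $\kappa\in(0,1]$ is a \emph{separation exponent} of $S$ if there is $C>0$ such that, for small $\ve$, we have $\bn_\ve(x)=\bn(x)$ at all centers $x$ with $\dist(x,\eJ)\ge C\ve^\kappa$.
\end{definition}

Every separation exponent in the sense of \cite[Def.~3.5]{NR} has this property.

\begin{lemma}\label{lem: far}
{\rm(a)} Separation exponents exist.

\noindent{\rm(b)} Let $\kappa$ be a separation exponent, and let $I_\ve\subset(c_{i-1},c_i)$ be grid intervals with $\dist(I_\ve,\eJ)/\ve^\kappa\to\infty$. For small $\ve$, the sets $P_\ve(B)|_{I_\ve}$, where $B$ is a band over $[c_{i-1},c_i]$, are pairwise disjoint and are the components of $P_\ve(S)|_{I_\ve}$.
\end{lemma}

\begin{proof}
Let $I$ be a grid interval with $\hat I\subset(c_{i-1},c_i)$. By Lemma \ref{lem: conn}, $P_\ve(S)|_I$ is the union of the connected compact sets $P_\ve(B)|_I$. In particular, if $I=\{x\}$, then $\bn_\ve(x)=\bn(x)$ exactly when these sets are disjoint. If two of them meet, there are distinct bands $B,B'$ and points
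\begin{equation}\label{eq: close}
p\in B|_{\hat I},\qquad q\in B'|_{\hat I},\qquad\|p-q\|_\infty\le2\ve.
\end{equation}

(a) Let $d(h)$ be the least $\|\cdot\|_\infty$-distance between two distinct bands restricted to a common interval $[c_{i-1}+h,c_i-h]$, or $1$ if there is no such pair. For small $h>0$ this is a positive semialgebraic function, so $d(h)\ge h^N$ for some integer $N\ge1$ and all small $h$. Take $h=(3\ve)^{1/N}$. Then \eqref{eq: close} is impossible for $I=\{x\}$ when $\dist(x,\eJ)\ge4\ve^{1/N}\geq h+\frac\ve2$. Thus $1/N$ is a separation exponent.

(b) Suppose that \eqref{eq: close} holds with $I=I_\ve$ for arbitrarily small $\ve$. Name the points so that their abscissas satisfy $x_p\le x_q$. For small $\ve$ we have $|x_p|\ge2\ve$. Indeed, if $0\in\eJ$ this follows from the hypothesis on $I_\ve$, and if $0\notin\eJ$ then distinct bands stay a positive distance apart near the $y$-axis.

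We can therefore choose $\delta\in[2\ve,4\ve]$ with $x_p\in\delta\bZ$. The points $p,q$ lie in equal or adjacent $\delta$-pixels of the column $[x_p,x_p+\delta]\times\bR$. Its center $x$ is within $3\ve$ of $I_\ve$, so $\dist(x,\eJ)/\delta^\kappa\to\infty$. The first paragraph, applied at resolution $\delta$, gives $\bn_\delta(x)\ne\bn(x)$. This contradicts the definition of $\kappa$.
\end{proof}

\begin{lemma}\label{lem: jumps}
If $\kappa$ is a separation exponent, the Hausdorff distance between $\eJ$ and the set of jumps is $O(\ve^\kappa)$.
\end{lemma}

\begin{proof}
By the definition of $\kappa$, every jump is within $C\ve^\kappa+\ve$ of $\eJ$. Conversely, let $c\in\eJ$. At the center of a column containing $S|_c$ we have $\bn_\ve=\bn(c)$, by Lemma \ref{lem: near}. At the first centers to the left and to the right of $[c-C\ve^\kappa,c+C\ve^\kappa]$, the values of $\bn_\ve$ are $\bn(c^-)$ and $\bn(c^+)$. These three numbers are not all equal, so there is a jump within $C\ve^\kappa+\ve$ of $c$.
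\end{proof}

\section{Approximation of generic semialgebraic sets}
\label{s: 4}

We can now state the algorithm of \cite[Alg.~4.3]{NR}, leaving out its requirement $\ve\si^2\to\infty$. Only small $\ve$ matter.

\begin{algo}\label{alg}
Fix a spread $\si$, a separation exponent $\kappa$, and a positive integer $\nu=\nu(\ve)$, the \emph{noise width}, with $\ve\nu\to0$ and $\ve\nu/\ve^\kappa\to\infty$.
\begin{enumerate}
\item Form the union of the intervals $[x-\ve(\nu+1),\,x+\ve(\nu+1)]$ over all jumps $x$. Its components are the \emph{noise intervals}. The closures of the bounded gaps between them are the \emph{regular intervals}.
\item Let $I$ be a noise interval. Replace each component of $P_\ve(S)|_I$ by the \emph{noise rectangle} $I\times[y_-,y_+]$, where $y_-$ and $y_+$ are the least and greatest heights of the pixel centers in that component.
\item Let $I$ be a regular interval. For each component of $P_\ve(S)|_I$ choose a sample $(x_k)$ of $I$. Interpolate linearly between the centers of the highest pixels of the component over the $x_k$, and likewise for the lowest pixels. The elementary set between the two graphs is the \emph{polygon} of the component.
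\item Let $S_\ve$ be the union of all the noise rectangles and polygons.
\end{enumerate}
\end{algo}

\begin{theorem}\label{th: main}
Let $S\subset\bR^2$ be a generic compact semialgebraic set, and let $S_\ve$ be produced by Algorithm \ref{alg}.

\noindent{\rm(a)} If the components over each regular interval are given the same sample, then $\bsN^{S_\ve}\to\bsN^S$ in the flat norm and weakly.

\noindent{\rm(b)} For arbitrary samples the same conclusion holds if the polygons are pairwise disjoint for all small $\ve$. Otherwise even weak convergence fails.
\end{theorem}

\begin{proof}
We have $\ve\le\ve^\kappa=o(\ve\nu)$ and $\ve\nu\to0$. By Lemma \ref{lem: jumps}, for small $\ve$ there is exactly one noise interval for each $c\in\eJ$, and its endpoints are $c\pm(1+o(1))\ve\nu$. So Lemma \ref{lem: near} applies to the noise intervals and Lemma \ref{lem: far}(b) to the regular ones. They show that there is one noise rectangle $K_\ve\to K$ for each joint $K$, and one polygon $B_\ve$ for each band $B$. The noise rectangles are pairwise disjoint for small $\ve$.

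Let $B=S(\beta,\tau)$ be a band over $[a,b]$, and let $[a_\ve,b_\ve]\subset(a,b)$ be the corresponding regular interval. In each column, the highest pixel meeting $B$ contains a maximum point of the graph of $\tau$ in that column. Similarly, the lowest pixel meets the graph of $\beta$. Extend the top and bottom of $B_\ve$ by constants to get an elementary set $\tilde B_\ve$ over $[a,b]$. By Lemma \ref{lem: interp} its top and bottom converge to $\tau$ and $\beta$ in $W^{1,1}$. In particular the rectangles
\[
L_{B,\ve}:=\tilde B_\ve|_{[a,a_\ve]},\qquad R_{B,\ve}:=\tilde B_\ve|_{[b_\ve,b]}
\]
converge to $L_B:=B|_a$ and $R_B:=B|_b$.

Suppose that the polygons are pairwise disjoint. This is the case in (a). Indeed, over each sample point the stacks of the bands are disjoint and ordered like the bands. So the top of one polygon is strictly below the bottom of the next at all the $x_k$, and by linearity everywhere.

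Each vertical end of a polygon joins two pixel centers of one stack, so it lies in a noise rectangle. Hence $S_\ve$ is the disjoint union of the noise rectangles and the polygons with their ends removed. Likewise, $S$ is the disjoint union of the joints and the bands with their ends removed. In other words,
\begin{subequations}
\begin{align}
\one_{S_\ve}&=\sum_K\one_{K_\ve}+\sum_B\bigl(\one_{\tilde B_\ve}-\one_{L_{B,\ve}}-\one_{R_{B,\ve}}\bigr),\label{eq: dec1}\\
\one_{S}&=\sum_K\one_{K}+\sum_B\bigl(\one_{B}-\one_{L_B}-\one_{R_B}\bigr).\label{eq: dec0}
\end{align}
\end{subequations}
By ($\mathbf N_1$) the same identities hold for the normal cycles. By Proposition \ref{prop: cont}, each term of the first converges to the corresponding term of the second. Therefore $\bsN^{S_\ve}\to\bsN^S$.

It remains to prove the last sentence of (b). Suppose there are $k$ joints and $r$ bands, so that $\chi(S)=k-r$ by \eqref{eq: dec0}. The union $U$ of the polygons meets the $k$ noise rectangles in $2r$ disjoint ends, so $\chi(S_\ve)=\chi(U)+k-2r$. If two polygons meet, then $\chi(U)\le b_0(U)<r$, and hence $\chi(S_\ve)\le\chi(S)-1$. If this happens for arbitrarily small $\ve$, then $\bsN^{S_\ve}(d\theta)$ does not converge to $\bsN^S(d\theta)$.
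\end{proof}

\begin{ex}\label{ex: cross}
With different samples the polygons can meet, even if $\ve\si^2\to\infty$. Let $S$ consist of the arcs $y=x^2$, $0\le x\le1$, and $y=x^2+x^3$, $0\le x\le2$. Choose $\nu$ with $\ve\nu\sim\ve^{\kappa/2}$ and an even $\si$ with $h:=\ve\si\sim\ve^{\kappa/4}$. Then $\ve=o(h^2)$, and the first regular interval starts at $a_\ve=o(h)$. Let the first step of the sample be $h$ for the lower arc and $h/2$ for the upper arc. Over $a_\ve+h/2$, the polygon of the lower arc has height $(\frac12+o(1))h^2$, and that of the upper arc has height $(\frac14+o(1))h^2$. Their order has been reversed since $a_\ve$, so they meet.
\end{ex}

\appendix

\section{Semialgebraic functions and normal cycles}
\label{s: a}

We used the following facts of semialgebraic geometry \cite{BCR,Dr}.

\begin{itemize}
\item For a compact semialgebraic $S\subset\bR^2$, the number of components of $S|_x$ and their endpoints are semialgebraic functions of $x$. More generally, functions defined from semialgebraic data by first-order formulas are semialgebraic.
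\item If $f$ is semialgebraic on an interval, then finitely many points divide the interval into open pieces on which $f$ is $C^1$ and both $f$ and $f'$ are monotone.
\item If $d$ is semialgebraic and positive on $(0,h_0)$, then $d(h)\ge h^N$ for some integer $N\geq1$ and all small $h$.
\end{itemize}

The normal cycle of a compact semialgebraic set $X\subset\bR^2$ is defined as follows \cite{Fu2}, \cite[Thms.~1.1, 1.3]{Nic}. For $p\in X$ and a unit vector $v$ set
\[
X^+_\rho:=\bigl\{q\in X;\ |q-p|<\rho,\ \langle v,q-p\rangle>0\bigr\},\qquad i_X(v,p):=1-\lim_{\rho\searrow0}\chi(X_\rho^+).
\]
Then $\bsN^X$ is the unique compactly supported subanalytic Legendrian $1$-cycle whose slice over almost every $v$ is $\sum_pi_X(v,p)\delta_{(p,v)}$.

The identities $\bsN^X(d\theta)=2\pi\chi(X)$ and $\bsN^{X\cup Y}+\bsN^{X\cap Y}=\bsN^X+\bsN^Y$ are proved in \cite{Fu2}. The second is equivalent to ($\mathbf N_1$), because a valuation on a lattice of sets extends linearly to combinations of indicator functions \cite[\S 2.2]{KR}.

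The familiar description ($\mathbf N_2$) can be read off from the definition. The loop is a compact semialgebraic cycle. It is Legendrian because $\dot\gamma$ is either zero or orthogonal to the normal. Exclude finitely many $v$, and let $\rho$ be small. At a point $p$ where the normal passes through $v$ counterclockwise, $X_\rho^+$ is empty. Where it passes through $v$ clockwise, $X_\rho^+$ has two contractible components. At every other point of $X$ it is contractible. Thus $i_X(v,p)$ is $1$, $-1$ or $0$ respectively, which is the multiplicity of the slice of the loop.

\end{document}
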